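\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\vp}{\varpi}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Lie}{\mathcal L}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The Classification of Pencil Generators]{Affine Weyl Groups and Generalized Frobenius Manifolds: the Classification of Pencil Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Tian and Zhang construct generalized Frobenius manifolds from pencil generators attached to a root system and a weight. We find all pencil generators, for all irreducible reduced root systems and all nonzero dominant weights. In particular, they exist for $F_4$ and for no weight of $E_6$, $E_7$ or $E_8$. We also prove that algebraic pencil generators exist for every root system and every such weight.
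\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A generalized Frobenius manifold is a Frobenius manifold whose unit is not required to be flat. Jiang, Liu, Tian and Zhang \cite{I} obtain such a structure on the orbit space of an affine Weyl group whenever certain special invariants, called pencil generators, exist. In \cite{II} they find these invariants for one weight of each classical root system. The present paper determines all of them. We first describe the setting of \cite{I}.

Let $R$ be an irreducible reduced root system of rank $\ell$ in a Euclidean space $V$, with Weyl group $W$, weight lattice $P$ and root lattice $Q$. The simple roots $\al_j$, fundamental weights $\omega_j$ and fundamental coweights $\vp_j$ are numbered as in \cite{Bou}. Fix $\omega=\sum m_j\omega_j\ne0$ with $m_j\in\Z_{\ge0}$, and put
\[\kappa=\gcd\{(\omega,\al_j)\},\qquad \vp=\omega/\kappa=\sum_j n_j\vp_j,\qquad \theta_j=(\omega_j,\vp)>0.\]
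The $n_j$ are coprime non-negative integers. We divide all degrees of \cite{I,II} by $\kappa$. The ring of invariant $\lm$-Fourier polynomials is then $\mathscr A^W=\C[y^1,\dots,y^\ell;\lm]$, where
\begin{equation}\label{y}
y^j(\xi,\lm)=\sum_{\mu\in W\omega_j}\lm^{(\omega_j-\mu,\vp)}\ee^{(\mu,\xi)},\quad \xi\in V_\C,\qquad \deg y^j=\theta_j,\quad \deg\lm=1.
\end{equation}
Quasi-homogeneous elements $z^j\in\mathscr A^W$ of degrees $\theta_j$ with $z^j\equiv y^j \bmod\lm$ are called \emph{proper generators}. They define maps $\varphi_\lm\colon\xi\mapsto z$ to the orbit space $\mathcal M=\C^\ell$, and contravariant metrics $g^{ij}_\lm=-(\dd z^i,\dd z^j)$ on $\mathcal M$. By \cite{I}, each $\varphi_\lm$ has a generically nonzero Jacobian, and the components and contravariant Christoffel symbols of $g_\lm$ are polynomials in $z$ and $\lm$. Proper generators are \emph{pencil generators} if
\begin{itemize}
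\item[(P1)] $g_\lm=g+\lm\eta$, where $g,\eta$ do not depend on $\lm$ in the coordinates $z$;
\item[(P2)] $\det\eta\not\equiv0$;
\item[(P3)] the contravariant Christoffel symbols of $g_\lm$ are $\Gamma_g+\lm\Gamma_\eta$.
\end{itemize}
The vector field $E=\sum\theta_jz^j\p/\p z^j$ is \emph{diagonalizable} if $\eta$ has flat coordinates which are eigenfunctions of $E$.

\begin{thm}[\cite{I}]\label{old}
Let $z^1,\dots,z^\ell$ be pencil generators with diagonalizable $E$, and let $\mathcal M_D\subset\mathcal M$ be the set where $\det\eta\cdot\prod_{m_r>0}z^r\neq0$. Then $\mathcal M_D$ is a generalized Frobenius manifold of charge $1$ with flat metric $\eta$, intersection form $g$, Euler vector field $E$ and unit
\begin{equation}\label{unit}
e=-\kappa^{-1}\operatorname{grad}_\eta\sum_r m_r\log z^r.
\end{equation}
\end{thm}

The main theorem of \cite{II} verifies these hypotheses for $(A_\ell,\omega_\ell)$, $(B_\ell,\omega_1)$, $(C_\ell,\omega_1)$ and $(D_\ell,\omega_1)$. Its authors expect the construction to work for other weights and for the five exceptional root systems. We determine exactly when it does.

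\begin{thm}[Main Theorem]\label{main}
Pencil generators exist if and only if $(R,\omega)$ appears in the following table, up to isomorphism and to rescaling of $\omega$. The last column is the number of sets of pencil generators.
\[
\begin{array}{c|l|c}
 &(R,\omega)&\text{number}\\ \hline
1&(A_\ell,\omega_\ell),\ \ell\ge1&1\\
2&(A_\ell,\omega_1+\omega_\ell),\ \ell\ge2&\ell+1\\
3&(B_\ell,\omega_1),\ \ell\ge2&\ell\\
4&(C_\ell,\omega_1),\ \ell\ge2&\ell+1\\
5&(D_\ell,\omega_1),\ \ell\ge3&\ell-1\\
6&(B_\ell,\omega_\ell),\ (C_\ell,\omega_\ell),\ \ell\ge3&1\\
7&(D_4,\omega_2)&4\\
8&(B_3,\omega_2),\ (B_4,\omega_2)&2\\
9&(F_4,\omega_1),\ (G_2,\omega_2)&1
\end{array}
\]
For each of these sets $E$ is diagonalizable, so each defines a generalized Frobenius manifold structure on $\mathcal M_D$. For $E_6$, $E_7$ and $E_8$ no weight admits pencil generators.
\end{thm}

Isomorphisms include the diagram automorphisms and the identifications $B_2=C_2$, $A_3=D_3$. Existence in lines 1, 3, 4 and 5 is the theorem of \cite{II}, whose generators for $C_\ell$ follow the method of \cite{DSZZ}. Examples of types $A_1,A_2,A_3,B_3,C_3,D_4,G_2$ are worked out in \cite{I}, and we claim no novelty for the entries that they cover.

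The obstruction found in Theorem \ref{main} comes from the requirement of polynomiality. By \emph{algebraic pencil generators} we mean branches of algebraic functions $z^j(y,\lm)$ which are holomorphic near a point of $\{\lm=0\}$, are quasi-homogeneous of degrees $\theta_j$, and satisfy $z^j|_{\lm=0}=y^j$ and (P1)--(P3). Let $I_1,\dots,I_\ell$ be Saito's flat invariants of $W$, of degrees $k_1\le\dots\le k_\ell=h$, and put
\begin{equation}\label{xi}
\xi(v)=\sum_{\al>0}(\al,\vp)\log(\al,v)\,\al^\vee,\qquad v\in V_\C.
\end{equation}

\begin{thm}\label{alg}
Every pair $(R,\omega)$ admits algebraic pencil generators. They yield a generalized Frobenius manifold structure of charge $1$ on a Zariski open subset of $V_\C$, on which the rational map $v\mapsto\varphi_0(\xi(v))\in\mathcal M$ is \'etale. Its flat metric, intersection form, Euler vector field and unit are $\eta$, $g$, $E$ and \eqref{unit}. The directional derivatives $\p_\vp I_s$ are flat coordinates of $\eta$, of degrees $(k_s-1)/h$.
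\end{thm}

This structure is a generalized Legendre transform, in the sense of \cite{SS,LQZ}, of the Frobenius manifold $V_\C/W$. Legendre transformations from rational to trigonometric solutions of the WDVV equations were found in \cite{RS}, and for types $A$ and $B$ in \cite{FKS}. Bedell et al.\ \cite{BFKPS} identify rank two examples of \cite{I} as Legendre transforms, and suggest a general relation between Coxeter and affine orbit spaces. The use of this transform is therefore not new. What Theorem \ref{alg} adds is that it comes from algebraic pencil generators for every $(R,\omega)$.

Sect.\,\ref{s2} establishes general properties of pencil generators. Sect.\,\ref{s3} and Sect.\,\ref{s4} construct and count them for the pairs in the table, and Sect.\,\ref{s5} excludes all other pairs. Theorem \ref{alg} is proved in Sect.\,\ref{s6}.

\section{Properties of Pencil Generators}\label{s2}

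\subsection{Admissible systems}
Let $T=V_\C/2\pi iQ^\vee$ and $Y_j=y^j|_{\lm=1}$, so that $\C[T]^W=\C[Y_1,\dots,Y_\ell]$. For a dominant weight $\mu=\sum\mu_j\omega_j$ write $Y^\mu=\prod Y_j^{\mu_j}$. The inner product induces a contravariant metric $G$ on $T/W$. We write $\br{f}{f'}=G(\dd f,\dd f')$, so that $\br{\ee^\mu}{\ee^\nu}=(\mu,\nu)\ee^{\mu+\nu}$.

For the sake of induction we allow the integers $n_j$ to have a common factor. Consider functions
\begin{equation}\label{Z}
Z_j=Y_j+\sum_{(\omega_j-\mu,\vp)\in\Z_{>0}}c_{j\mu}Y^\mu,\qquad \deg Z_j=\theta_j.
\end{equation}
They are coordinates on $T/W$, and all monomials in $Z$ occurring in $\br{Z_i}{Z_j}$ have degrees in $\theta_i+\theta_j-\Z_{\ge0}$. We call $Z$ an \emph{admissible system} for $(R,\vp)$ if only the degrees $\theta_i+\theta_j$ and $\theta_i+\theta_j-1$ occur. In terms of $E=\sum\theta_jZ_j\p/\p Z_j$ this reads
\begin{equation}\label{LE}
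\Lie_E^2G+\Lie_EG=0.
\end{equation}
Proper generators correspond to functions \eqref{Z} by setting $\lm=1$, and
\[g_\lm^{ij}(z)=-\lm^{\theta_i+\theta_j}\br{Z_i}{Z_j}\big|_{Z=\lm^{-\theta}z}.\]
Thus (P1) is equivalent to admissibility.

Let $o\in T/W$ be the point $Z=0$. For a germ $f$ at $o$, let $\wt f$ be the least degree of a monomial in its Taylor series in $Z$. Admissibility gives
\begin{equation}\label{wt}
\wt\br{f}{f'}\ge\wt f+\wt f'-1.
\end{equation}
In particular $\br{Z_i}{Z_j}(o)=0$ unless $\theta_i+\theta_j=1$.

We use the following standard facts \cite[Ch.~VI]{Bou}. Near $o$, the space $T/W$ is isometric to $V_\C/W_o$ near the origin, where the stabilizer $W_o$ is a finite reflection group. The rank of $G(o)$ is $\dim V^{W_o}$. Hence $G(o)=0$ exactly when $o$ is the image of a vertex of the fundamental alcove. We then call $o$ a \emph{vertex}; the diagram of $W_o$ is the extended Dynkin diagram with one node removed. Finally, the translation $\epsilon$ by $2\pi i\vp$ multiplies $Z_j$ by $\ee^{2\pi i\theta_j}$, so it fixes $o$.

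\subsection{Linearity implies the other hypotheses}

\begin{prop}\label{auto}
Proper generators satisfying {\rm(P1)} also satisfy {\rm(P2)} and {\rm(P3)}, and their vector field $E$ is diagonalizable.
\end{prop}

\begin{proof}
Suppose $\det\eta\equiv0$. Take a generic $\xi_0$, put $z=\varphi_0(\xi_0)$, and solve $\varphi_\lm(\xi(\lm))=z$ with $\xi(0)=\xi_0$. Then $\chi(\lm)=\xi(\lm)-\vp\log\lm$ lifts the curve $Z=\lm^{-\theta}z$ to $V_\C$. In $\C^*$ it can branch only at the zeros of $\det g_\lm(z)$, of which there are fewer than $\ell$. Since $z$ is generic, the monodromy around each zero is at most an affine reflection. Choose $a\in\bigcup_jW\omega_j$ orthogonal to the roots of these reflections. Then $(a,\xi(\lm))$ is an entire function.

As $\lm\to\infty$, the point $\chi(\lm)$ tends to a lift $\chi_\infty$ of $o$. So $(a,\xi(\lm))=O(\log|\lm|)$, and this function is constant. It follows that $(a,\vp)=0$ and $(a,\xi_0)=(a,\chi_\infty)$. This confines $\xi_0$ to countably many hyperplanes, a contradiction. Thus (P2) holds.

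Contravariant Christoffel symbols are homogeneous of degree one in the metric, so $\lm^{-1}\Gamma_{g_\lm}\to\Gamma_\eta$ as $\lm\to\infty$. As $\Gamma_{g_\lm}$ is polynomial in $\lm$, (P3) follows.

Fix $z$ with $\det\eta(z)\ne0$, and a positive integer $n$ with all $n\theta_j\in\Z$. Let $\gamma$ be the loop $\exp(2\pi intE)z$, $0\le t\le1$. For large $\lm$, including $\lm=\infty$, the flat metric $\eta+\lm^{-1}g$ is non-degenerate along $\gamma$. Let $M_\lm$ be the monodromy along $\gamma$ of its $(\ell+1)$-dimensional space of affine functions. For large finite $\lm$ the loop $\lm^{-\theta}\gamma$ is close to $o$, so $M_\lm$ comes from $W_o$ and $M_\lm^{|W|}=1$. By continuity $M_\infty^{|W|}=1$.

Since $\Lie_E\eta=-\eta$, the field $E$ acts on the affine functions of $\eta$, and $M_\infty=\exp(2\pi inE)$. So $E$ acts semisimply. Completing the constant $1$ to a basis of eigenfunctions gives the required flat coordinates.
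\end{proof}

It remains to classify admissible systems.

\subsection{Restriction to subdiagrams}
Assign to $Y^\mu\p_{Y_j}$ the \emph{shift} $\omega_j-\mu$, and to $Y^\mu\p_{Y_i}\otimes\p_{Y_j}$ the shift $\omega_i+\omega_j-\mu$. Shifts add under Lie derivatives. All shifts occurring in $G$ are sums of simple roots, and its part of shift zero is $G_0^{ij}=(\omega_i,\omega_j)Y_iY_j$. By \eqref{Z},
\begin{equation}\label{E}
E=\sum_j\theta_jY_j\p_{Y_j}+\sum_{(\nu,\vp)\in\Z_{>0}}E_\nu,
\end{equation}
where $E_\nu$ has shift $\nu\in P$. The $\nu$ with $E_\nu\neq0$ are the \emph{shifts of the system}.

Conversely, a vector field \eqref{E} acts triangularly on the monomials $Y^\mu$, so it has a unique eigenfunction of the form \eqref{Z} for each $j$. Every $\omega_j-\mu$ with $c_{j\mu}\ne0$ is then a sum of shifts. Admissible systems are therefore the same as solutions \eqref{E} of \eqref{LE}.

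\begin{lem}\label{tri}
Every shift of an admissible system is a non-negative real combination of simple roots.
\end{lem}

\begin{proof}
Otherwise there is a $\delta$ in the open Weyl chamber such that $(\cdot\,,\delta)$ is injective on $P$ and negative on some shift. Let $\nu$ be the shift minimizing $(\nu,\delta)$. The part of shift $2\nu$ in \eqref{LE} is $\Lie_{E_\nu}^2G_0=0$.

Regard $\log Y_j$ as the linear function $\omega_j$ on $V_\C$. Then $G_0$ is the constant Euclidean metric, and $E_\nu=\ee^{-\nu}b$ for a constant vector $b\ne0$. Hence
\[\Lie_{E_\nu}G_0=\ee^{-\nu}(\nu\otimes b+b\otimes\nu),\qquad \Lie_{E_\nu}^2G_0=2(\nu,\nu)\ee^{-2\nu}\,b\otimes b.\]
The last tensor is nonzero because $\nu$ is real, a contradiction.
\end{proof}

For a connected subdiagram $J$, let $V_J$ be the span of its simple roots and $R_J=R\cap V_J$. Denote by $\mu^J$ the orthogonal projection of $\mu$ to $V_J$.

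\begin{prop}\label{res}
Suppose $(R,\vp)$ has an admissible system and $\vp^J\ne0$. Then $(R_J,\vp^J)$ has an admissible system whose shifts are exactly those shifts of the given system that lie in $V_J$. In particular, they belong to the weight lattice $P$ of $R$.
\end{prop}

\begin{proof}
Let $E'$ and $G'$ be the parts of $E$ and $G$ with shifts in $V_J$. By Lemma \ref{tri}, all shifts lie in a cone of which $V_J$ cuts out a face. So $E'$ and $G'$ satisfy \eqref{LE}.

Grade $\C[T]$ by pairing exponents with $\sum_{k\notin J}\vp_k$. The top part of $Y_j$ is the orbit sum $Y_j'$ of $\ee^{\omega_j}$ under $W(R_J)$. Taking top parts shows that $\br{Y_i'}{Y_j'}=G'^{ij}(Y')$. We therefore regard $E'$ and $G'$ as tensors in the variables $Y'$.

For $k\notin J$ we have $Y'_k=\ee^{\omega_k}$. Also $E'Y_k'=\theta_kY_k'$: if $\nu=\omega_k-\mu\in V_J$ were a shift with $\mu$ dominant, Lemma \ref{tri} would give $0\le(\mu,\nu)=-(\nu,\nu)$.

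For $j\in J$ the basic invariant of $R_J$ is $Y_j^J=\ee^{\omega_j^J-\omega_j}Y_j'$, and the first factor is a product of rational powers of the $Y'_k$, $k\notin J$. If $\omega_j-\mu\in V_J$, then $\ee^{\omega_j^J-\omega_j}Y'^\mu=(Y^J)^{\mu^J}$ and $\omega_j^J-\mu^J=\omega_j-\mu$. Thus $E'$ preserves $\C[Y^J]$, and there it has the form \eqref{E} for $(R_J,\vp^J)$, with the stated shifts. On this ring $G'$ is the metric of $R_J$, and \eqref{LE} restricts to it.
\end{proof}

\subsection{Local restrictions}
Let $\mm$ be the maximal ideal of germs at $o$, and $\theta_{\max}=\max\theta_j$. A germ in $\mm\setminus\mm^2$ has $\wt\le\theta_{\max}$.

\begin{lem}\label{ineq}
If local coordinates on $T/W$ with positive degrees $\theta_j$ satisfy \eqref{wt}, then
\[2\sum_j\theta_j-\ell\,\theta_{\max}\le\ell.\]
\end{lem}

\begin{proof}
By \eqref{wt}, $\wt\det(\br{Z_i}{Z_j})\ge2\sum\theta_j-\ell$. This determinant is a unit times the discriminant of $W_o$. The discriminant of an irreducible reflection group of rank $r$ is monic of degree $r$ in the basic invariant of highest degree \cite{Sa}. So the determinant contains a monomial with at most $\ell$ factors, and has $\wt\le\ell\theta_{\max}$.
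\end{proof}

At a vertex we view germs as $W_o$-invariant functions on $V_\C$. Let $q_1,\dots,q_s$ be the squared norms of the projections to the irreducible summands of $V_\C$. They span the quadratic invariants, and $\br{q_i}{q_j}=4\delta_{ij}q_i$.

\begin{lem}\label{quad}
If $o$ is a vertex, a germ with $\wt f>1$ has no quadratic part. Consequently $s\le\#\{j\mid\theta_j\le1\}$.
\end{lem}

\begin{proof}
Suppose the quadratic part of $f$ is $\sum c_iq_i$ with $c_1\ne0$. Applying $\br f\cdot$ repeatedly to $q_1$ gives germs with quadratic parts $(4c_1)^kq_1$. They lie outside $\mm^2$, but by \eqref{wt} their $\wt$ tends to infinity, which is impossible. The last assertion holds because the quadratic parts of the $Z_j$ span all the $q_i$.
\end{proof}

\section{The Cases with $\theta_{\max}\le1$}\label{s3}

This section treats lines 1--5 of the table. If all $\theta_j\le1$, then \eqref{Z} says that $Z_j=Y_j-Y_j(o)$, with $Y_j(o)=0$ when $\theta_j<1$. The only terms that can violate admissibility are constants. So $Z$ is admissible if and only if
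\begin{equation}\label{small}
\br{Y_i}{Y_j}(o)=0\quad\text{whenever }\theta_i=\theta_j=1.
\end{equation}
Moreover, $\omega_j$ is a shift if $Y_j(o)\ne0$.

For $B_\ell$, $C_\ell$ and $D_\ell$ we use the standard orthonormal coordinates $\xi_a$. Put $\zeta_a=2\cosh\xi_a$, so that
\begin{equation}\label{zeta}
\br{\zeta_a}{\zeta_b}=\delta_{ab}(\zeta_a^2-4),
\end{equation}
and let $\sigma_j$ be the elementary symmetric polynomials in the $\zeta_a$. Then $Y_j=\sigma_j$, except for the spinor weights, for which
\begin{equation}\label{spin}
Y_\ell^2=\prod_a(\zeta_a+2)\quad(B_\ell),\qquad (Y_\ell\pm Y_{\ell-1})^2=\prod_a(\zeta_a\pm2)\quad(D_\ell).
\end{equation}

\begin{prop}\label{smallp}
The numbers in lines 1--5 of the table are correct. Furthermore, $\omega_1$ is a shift of every admissible system for $(A_\ell,\vp_1+\vp_\ell)$ with $\ell\ge1$, and for $(D_\ell,\vp_1)$ with $\ell$ odd.
\end{prop}

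\begin{proof}
For $(A_\ell,\vp_\ell)$ we have $\theta_j=j/(\ell+1)$, so $Z=Y$ is the only system, and it is admissible.

For $(A_\ell,\vp_1+\vp_\ell)$ and $(C_\ell,\vp_1)$ all $\theta_j$ equal $1$. Then \eqref{small} says that $o$ is one of the $\ell+1$ vertices. For $A_\ell$ these are given by $Y_j(o)=\binom{\ell+1}{j}\tau^j$ with $\tau^{\ell+1}=1$, so $Y_1(o)\ne0$. For $C_\ell$ they are the points at which $m$ of the $\zeta_a$ equal $-2$ and the others equal $2$, where $0\le m\le\ell$.

For $(B_\ell,\vp_1)$ and $(D_\ell,\vp_1)$ we have $\theta_j=\frac12$ for the spinor weights, and $\theta_j=1$ otherwise. The spinor $Y_j$ therefore vanish at $o$. By \eqref{spin}, the $\dd\sigma_j(o)$ span the same space as the $\dd Y_j(o)$ with $\theta_j=1$. So \eqref{small} says that $o$ lies over a vertex of $C_\ell$. By \eqref{spin} again, the possible values are $1\le m\le\ell$ for $B_\ell$ and $1\le m\le\ell-1$ for $D_\ell$, and each determines $o$. Finally, $Y_1(o)=2(\ell-2m)$ is nonzero for odd $\ell$.
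\end{proof}

\section{The Remaining Cases of the Table}\label{s4}

\subsection{The pencil generators}
For $(C_\ell,\vp_\ell)$ we have $\theta_j=j/2$. Take
\begin{equation}\label{Cl}
Z_j=\sigma_j,\qquad 1\le j\le\ell.
\end{equation}
Then $E=\frac12\sum\zeta_a\p_{\zeta_a}$, and \eqref{LE} follows from \eqref{zeta}.

For $(B_\ell,\vp_\ell)$ we have $\theta=(1,2,\dots,\ell-1,\ell/2)$. Put $w_a=2\cosh(\xi_a/2)$, so that $w_a^2=\zeta_a+2$, and take
\begin{equation}\label{Bl}
Z_j=\sigma_j(w_1^2,\dots,w_\ell^2)\quad(j<\ell),\qquad Z_\ell=w_1\cdots w_\ell.
\end{equation}
Then $E=\frac12\sum w_a\p_{w_a}$ and $\br{w_a}{w_b}=\frac14\delta_{ab}(w_a^2-4)$, so \eqref{LE} holds again. In these two cases the pencil is locally a product of $\ell$ pencils of type $A_1$.

For $(D_4,\vp_2)$ we have $\theta=(1,2,1,1)$. Let $\{i,j,k\}=\{1,3,4\}$. From \eqref{zeta}, \eqref{spin} and triality one finds
\begin{gather*}
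\br{Y_i}{Y_i}=Y_i^2-2Y_2-16,\qquad \br{Y_i}{Y_j}=\tfrac12Y_iY_j-4Y_k,\qquad \br{Y_i}{Y_2}=Y_iY_2-3Y_jY_k,\\
\br{Y_2}{Y_2}=2Y_2^2-2Y_1Y_3Y_4-4(Y_1^2+Y_3^2+Y_4^2)+24Y_2+64.
\end{gather*}
The functions $Z_i=Y_i-8$ and $Z_2=Y_2-2(Y_1+Y_3+Y_4)+24$ therefore satisfy
\begin{equation}\label{D4}
\begin{aligned}
\br{Z_i}{Z_i}&=Z_i^2-2Z_2+4(3Z_i-Z_j-Z_k),\\
\br{Z_i}{Z_j}&=\tfrac12Z_iZ_j+4(Z_i+Z_j-Z_k),\\
\br{Z_i}{Z_2}&=Z_iZ_2+12Z_2+Z_i(Z_j+Z_k)-3Z_jZ_k,\\
\br{Z_2}{Z_2}&=2Z_2^2+4Z_2(Z_1+Z_3+Z_4)-2Z_1Z_3Z_4,
\end{aligned}
\end{equation}
and they form an admissible system.

For $R=G_2,B_3,B_4,F_4$, the long roots form a root system $R'=A_2,A_3,D_4,D_4$ respectively, with the same weight lattice. We have $W=W(R')\rtimes\Sigma$, where $\Sigma$ is a group of diagram automorphisms of $R'$. In lines 8 and 9, $\vp$ is the coroot of the common highest root of $R$ and $R'$.

The admissible system of $(R',\vp)$ for which $o$ is the identity of $T$ is permuted by $\Sigma$. Hence its field $E$ restricts to $\C[T]^W$ and satisfies \eqref{LE} there. The elementary symmetric polynomials of the $\Sigma$-orbits of its members are
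\[
\begin{array}{lll}
G_2:&\theta=(1,2),& Z_1=Y_1-6,\quad Z_2=Y_2-3Y_1+12;\\[2pt]
B_3:&\theta=(1,2,1),& Z_1=Y_1-6,\quad Z_2=Y_2-4Y_3+20,\quad Z_3=Y_3-8;\\[2pt]
B_4:&\theta=(1,2,2,1),& Z_1=Y_1-8,\quad Z_2=Y_2-2Y_1-2Y_4+24,\\
&&Z_3=Y_3+4Y_1-8Y_4+64,\quad Z_4=Y_4-16;\\[2pt]
F_4:&\theta=(2,3,2,1),& Z_1=Y_1-2Y_4+24,\quad Z_2=Y_2+4Y_4^2-16Y_3-12Y_1-576,\\
&&Z_3=Y_3-12Y_4+192,\quad Z_4=Y_4-24.
\end{array}
\]
They have the form \eqref{Z}, so they are admissible systems.

The group $P^\vee/Q^\vee$ acts on $T$ by translations and multiplies each $Y_j$ by a root of unity. So it permutes admissible systems. In lines 7--9 we obtain one system for each of its elements, which gives the numbers in the table.

\subsection{Uniqueness}

\begin{prop}\label{uniq}
In lines 6--9 there are no further admissible systems.
\end{prop}

\begin{proof}
Let $Z$ be any admissible system, with its point $o$ and function $\wt$. If $Z'$ is one of the systems just constructed, then $Z_j'-Z_j$ is a polynomial in $Z$ of degree less than $\theta_j$. Hence
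\begin{equation}\label{cmp}
\wt Z_j'\ge\theta_j\quad\Longrightarrow\quad Z_j'=Z_j.
\end{equation}
We write $p_k$ for a basic invariant of $W_o$ of degree $k$. For classical $W_o$ we take the power sums in the Euclidean coordinates $x_a$ centred at $o$. In types $B$ and $D$ they satisfy $\br{p_4}{p_k}=4kp_{k+2}$ for even $k$.

\smallskip\noindent\textbf{Case 1: $(B_\ell,\vp_\ell)$.}
Here $o$ is a vertex. By Lemma \ref{quad}, $W_o$ is irreducible, hence of type $B_\ell$ or $D_\ell$. The germs with $\wt>1$ have codimension one in $\mm$, so they are exactly the germs in $\mm$ without quadratic part. Thus $\wt p_4>1$.

For $\ell\ge4$ this means $\wt p_4\ge2$. For $\ell=3$ the same holds: $o$ is fixed by $\epsilon$, so it is the vertex of type $D_3$, and the $\epsilon$-invariant germ $p_4$ has integral $\wt$. Now \eqref{wt} gives $\wt p_{2k}\ge k$ for all $k$.

Type $B_\ell$ is impossible, since there $p_{2\ell}\notin\mm^2$ while $\theta_{\max}=\ell-1$. So $o$ is the point $w=0$. For $k\le\ell$, the germ $\sigma_k(w^2)$ is a series in the $p_{2j}$ that vanishes to order $2k$, so it has $\wt\ge k$. By \eqref{cmp}, $Z$ is the system \eqref{Bl}.

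\smallskip\noindent\textbf{Case 2: $(C_\ell,\vp_\ell)$.}
We use induction on $\ell\ge3$. By \eqref{Z}, $Z_1=\sigma_1$ and $Z_3=\sigma_3+c\sigma_1$. Only the entry $\br{Z_1}{Z_1}(o)$ of $G(o)$ can be nonzero. The rank of $G(o)$ is the number of distinct values $\zeta_a(o)\ne\pm2$, and $\epsilon$ acts by $\zeta\mapsto-\zeta$. So the $\zeta_a(o)$ consist of $k$ zeros and $m$ pairs $2,-2$.

Suppose $m=0$. Then $\br{Z_1}{Z_3}(o)=0$ gives $c=0$. The sums $s_j=\sum\zeta_a^j$ therefore have $\wt s_j\ge j/2$ for $j\le3$. Put $f_1=s_1$, $f_2=s_2$ and $f_{j+1}=\br{s_3}{f_j}$ for $j\geq 2$. Then $\wt f_j\ge j/2$ by \eqref{wt}. By \eqref{zeta}, the lowest order term of $f_j$ in $\zeta$ is a nonzero multiple of $s_j$. Hence $\sigma_j$ is a series in $f_1,\dots,f_\ell$ all of whose monomials have order at least $j$ in $\zeta$. So $\wt\sigma_j\ge j/2$, and $Z$ is the system \eqref{Cl}.

Suppose $m>0$. Then $\epsilon$ interchanges two factors of $W_o$ of type $C_m$, with quadratic invariants $q,q'$. The germ $f=q-q'$ is odd under $\epsilon$, so $\wt f\in\frac12+\Z$. As $\br f{\br ff}=16f$, \eqref{wt} forces $\wt f=\frac12$. Thus $f$ has a linear term $bZ_1$ with $b\ne0$, and $0=\br ff(o)=-4kb^2$. It follows that $o$ is a vertex and $\ell=2m\ge4$.

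Apply Proposition \ref{res} to $J=\{2,\dots,\ell\}$. By induction there are no shifts in $V_J$. Since $\omega_3-\omega_1\in V_J$, we get $c=0$. But $\p\sigma_3/\p\zeta_a=4-4m\ne0$ at $o$, and $\zeta_a=\pm(2+x_a^2+\cdots)$. So $Z_3$ has a nonzero quadratic part, contrary to Lemma \ref{quad}.

\smallskip\noindent\textbf{Case 3: lines 7--9.}
All $\theta_j$ are positive integers, and $o$ is a vertex. Let
\[N=\{f\mid\wt f\ge2\}/\mm^2\subset\mm/\mm^2,\qquad \dim N=\#\{j\mid\theta_j\ge2\}.\]
By \eqref{wt}, $N$ is stable under $\br f\cdot$ for all $f\in\mm$. Taking $f=\sum q_i$ shows that $N$ is graded by polynomial degree. By Lemma \ref{quad} it contains no quadratic invariant. By \eqref{cmp}, the point $o$ and the space $N$ determine the $Z_j$ with $\theta_j\le2$.

We need the following identities. For $W_o$ of type $A_3$,
\begin{equation}\label{A3}
\br{p_3}{p_3}=9p_4-\tfrac94p_2^2,\qquad \br{p_4}{p_4}=\tfrac43p_3^2+12p_2p_4-2p_2^3.
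\end{equation}
For $W_o$ of type $D_4$, put $\tau_j=\sigma_j(x_1^2,\dots,x_4^2)$, $\tilde\tau=x_1x_2x_3x_4$ and $f=a\tau_2+b\tilde\tau$. Then
\begin{equation}\label{quartic}
\br ff=(12a^2+b^2)\tau_3+4a\tau_1(a\tau_2+3b\tilde\tau).
\end{equation}
The form $12a^2+b^2$ is non-degenerate, so $N$ contains $\tau_3$ whenever it contains a nonzero quartic. We now go through the vertices allowed by Lemma \ref{quad}.

\begin{itemize}
\item $R=G_2$. At the vertex $A_2$ we would have $\wt p_3\ge2$, whereas $\br{p_3}{p_3}$ is a nonzero multiple of $p_2^2$ and has $\wt=2$. At the vertex $G_2$ we have $N=\C p_6$.
\item $R=B_3$. At the vertex $A_3$, \eqref{A3} gives first $N=\C p_4$ and then $\wt\br{p_4}{p_4}=2$, contrary to \eqref{wt}. At a vertex $B_3$ we have $N=\C p_6$.
\item $R=D_4$. The vertex has type $D_4$, and $N=\C\tau_3$.
\item $R=B_4$. At the vertex $A_3+A_1$ we would have $p_3\in N$, so $\wt\br{p_3}{p_3}\ge3>\theta_{\max}$, contrary to \eqref{A3}. At the vertex $D_4$, $N$ would be spanned by $\tau_3$ and a quartic $f$ with $\wt\br ff\ge3$. By \eqref{quartic} this needs $12a^2+b^2=0$. But then $ab\ne0$, so $a\tau_2+3b\tilde\tau\notin N$ and $\wt\br ff=2$. At a vertex $B_4$ we have $N=\C p_6+\C p_8$.
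\item $R=F_4$. Here $N$ contains all non-quadratic basic invariants. At the vertex $B_4$ we would get $\wt p_8\ge4>\theta_{\max}$. So $o$ is the vertex $F_4$, and $Z_j=Z_j'$ for $j\ne2$. The last formula of \eqref{D4} reads $\br{Z_1}{Z_1}=2Z_1^2+4Z_1Z_4-2Z_2'$. Hence $\wt Z_2'\ge3$ and $Z_2=Z_2'$.
\end{itemize}
In each case $W_o=W$, that is, $o$ is a translate of the identity by $P^\vee/Q^\vee$, and $o$ determines $Z$.
\end{proof}

\section{Non-existence in All Other Cases}\label{s5}

\subsection{The cases of $B_\ell$, $C_\ell$, $F_4$ and $G_2$}
Assume that the $n_j$ are coprime. For $B_\ell$ with $\ell\ge3$, $C_\ell$, $F_4$ and $G_2$, the number $\theta_{\max}$ equals $\theta_{\ell-1}$, $\theta_\ell$, $\theta_2$ and $\theta_2$ respectively. By the tables of \cite{Bou}, Lemma \ref{ineq} becomes
\[
\begin{array}{ll}
B_\ell:\ \sum_{k<\ell}k(\ell-k)n_k+\ell n_\ell\le\ell,\qquad& F_4:\ 4n_1+6n_2+10n_3+6n_4\le4,\\[3pt]
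C_\ell:\ \sum_{k<\ell}k(\ell+1-k)n_k+\frac\ell2n_\ell\le\ell,& G_2:\ 4n_1+2n_2\le2.
\end{array}
\]
The solutions are the pairs in the table, together with $(B_\ell,\vp_{\ell-1})$ for $\ell\ge4$.

In the latter case take $J=\{\ell-2,\ell-1,\ell\}$. Then $P\cap V_J$ is the root lattice of $B_3$. Proposition \ref{res} gives an admissible system for $(B_3,\vp_2)$ with all shifts in that lattice. Hence $Z_3=Y_3$, and $Z_1,Z_2$ are even in $Y_3$. By \eqref{spin}, the functions $Z_1,Z_2,Z_3^2$ are coordinates on the space $T/W$ of type $C_3$. They have degrees $1,2,2$ and satisfy \eqref{wt}. Lemma \ref{ineq} then gives $10-6\le3$, which is false.

\subsection{The case of $A_\ell$}
Here the $n_j$ need not be coprime. By a \emph{path} we mean a proper connected subdiagram of type $A$.

\begin{lem}\label{path}
Let $R$ be simply laced, and suppose that $(R,\vp)$ has an admissible system.
\begin{enumerate}
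\item For every path $J$ we have $\sum_{j\in J}n_j\le1$. If $n_j=1$ at an interior node of $J$, then $J$ has three nodes, and both of its ends are ends of the Dynkin diagram.
\item If $R=A_\ell$, then $\vp$ is $\vp_1$, $\vp_\ell$ or $\vp_1+\vp_\ell$, or else $\ell=3$ and $\vp=\vp_2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the rank. For $A_1$ we have $\theta_1=n_1/2$ and $Z=Y-c$, and $\br ZZ$ is proportional to $(Z+c)^2-4$. This has a nonzero term of degree at most $n_1/2$, so $n_1\le2$, as claimed.

Let $J$ be a path with $k$ nodes and $\vp^J\ne0$. By Proposition \ref{res} and induction, $\vp^J$ is one of the coweights listed in (2) for $A_k$. We use Proposition \ref{smallp} to eliminate two of them.

If $\vp^J$ is $\vp_1+\vp_k$, then the first fundamental weight of $A_k$ is a shift, so it lies in $P$. But none of its coefficients in the simple roots of $J$ is an integer. Its pairing with the coroot of a node adjacent to $J$ is therefore not an integer, a contradiction.

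If $k=3$ and $\vp^J$ is the middle fundamental coweight, we have the pair $(D_3,\vp_1)$. The weight with coefficients $(\frac12,1,\frac12)$ along $J$ is then a shift. It lies in $P$ only if no further node is attached to an end of $J$. This proves (1).

Part (2) follows from (1). For $\ell=2$ use the one-node paths, and for $\ell=3$ the two-node paths. For $\ell\ge4$ every interior node is the middle of a three-node path, so only $n_1$ and $n_\ell$ can be nonzero, and both are at most $1$.
\end{proof}

For $\ell=1$ the coweight $\vp_1+\vp_\ell$ is not primitive. Thus Lemma \ref{path} leaves, in type $A$, exactly the pairs of the table.

\subsection{The cases of $D_\ell$ and $E_\ell$}
We first exclude two particular pairs.

\begin{lem}\label{D5}
The pair $(D_5,\vp_5)$ has no admissible system.
\end{lem}

\begin{proof}
Here $\theta=(\frac12,1,\frac32,\frac34,\frac54)$. By \eqref{Z}, $Z_j=Y_j$ for $j=1,4,5$, while $Z_2=Y_2+\mathrm{const}$ and $Z_3=\sigma_3+c\sigma_1$. The $Z_2$-axis is parametrized by $\zeta=(2,-2,0,b,-b)$, and on it $Y_2=-4-b^2$.

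From \eqref{zeta} and \eqref{spin} we find $\br{Y_4}{Y_5}=4(b^2-4)$ on this axis. This must vanish at $o$, so $Z_2=4-b^2$ there. Also $\p Z_3/\p\zeta_a=\sigma_2+\zeta_a^2+c$ on the axis, so
\[\br{Z_3}{Z_3}=-4(Z_2+c-8)^2-2(c-4)^2Z_2.\]
By \eqref{wt} this is divisible by $Z_2^2$. The constant term forces $c=8$, and then the coefficient of $Z_2$ is $-32$, a contradiction.
\end{proof}

\begin{lem}\label{E7}
The pair $(E_7,\vp_7)$ has no admissible system.
\end{lem}

\begin{proof}
Here $\theta=(1,\frac32,2,3,\frac52,2,\frac32)$. So $o$ is a vertex, and every germ that is odd under $\epsilon$ has $\wt\ge\frac32$. The translation $\epsilon$ acts on the alcove by the nontrivial symmetry of the extended Dynkin diagram. It fixes two vertices, of types $2A_3+A_1$ and $A_7$.

At the first vertex, $\epsilon$ interchanges the two factors $A_3$. The difference of their quadratic invariants is odd, contrary to Lemma \ref{quad}.

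At the second vertex, $\epsilon$ reverses the diagram $A_7$, so it multiplies the power sum $p_k$ by $(-1)^k$. Thus $\wt p_3\ge\frac32$. We have
\[\br{p_3}{p_k}=3k\left(p_{k+1}-\tfrac18p_2p_{k-1}\right).\]
Applying $\br{p_3}\cdot$ five times to $p_3$ therefore gives a nonzero multiple of $p_8$ modulo $\mm^2$. By \eqref{wt} this germ has $\wt\ge4>\theta_{\max}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{auto}, \ref{smallp} and \ref{uniq} and the two preceding subsections, it remains to exclude the pairs of type $D_\ell$ ($\ell\ge4$) and $E_\ell$ that are not in the table.

In these diagrams any two nodes lie on a path, so $\vp=\vp_j$ for some $j$ by Lemma \ref{path}. If $j$ is not an end of the diagram, the same lemma shows that all its neighbours are ends. This gives $(D_4,\vp_2)$. For $D_4$ the three ends are equivalent. Up to diagram automorphisms, the following pairs remain.
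\begin{itemize}
\item $(D_\ell,\vp_\ell)$ with $\ell\ge5$, and $(E_\ell,\vp_2)$. They restrict to $(D_5,\vp_5)$, so Proposition \ref{res} and Lemma \ref{D5} exclude them.
\item $(E_\ell,\vp_1)$ and $(E_8,\vp_8)$. They restrict to $(D_5,\vp_1)$ on $J=\{1,\dots,5\}$ and to $(D_7,\vp_1)$ on $J=\{2,\dots,8\}$ respectively. By Propositions \ref{res} and \ref{smallp}, the first fundamental weight of $R_J$ lies in $P$. But it has coefficient $\frac12$ at both spinor nodes of $J$, and a node outside $J$ is attached to one of them. Its pairing with the coroot of that node is $-\frac12$, a contradiction.
\item $(E_7,\vp_7)$. It is excluded by Lemma \ref{E7}.\qedhere
\end{itemize}
\end{proof}

\section{Algebraic Pencil Generators}\label{s6}

\subsection{The Frobenius manifold of the finite Weyl group}
By \cite{Sa} and \cite[Lecture 4]{Du}, $V_\C/W$ is a generically semisimple Frobenius manifold with flat coordinates $I_s$ and unit $e_0=\p/\p I_\ell$. Its Euler vector field $E_0$ has the value $v/h$ at $v\in V_\C$, and its intersection form $g_0$ is the Euclidean metric. In canonical coordinates $u_i$, with $\p_i=\p/\p u_i$, the contravariant metrics and the vector fields are
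\[\eta_0=\sum H_i^{-2}\p_i^2,\qquad g_0=\sum u_iH_i^{-2}\p_i^2,\qquad e_0=\sum\p_i,\qquad E_0=\sum u_i\p_i.\]
Here $e_0H_i=0$, the $H_i$ have degree $\frac1h-\frac12$ with respect to $E_0$, and the rotation coefficients $\gamma_{ij}=\p_jH_i/H_j$ are symmetric. By \cite{Du2}, the dual product is
\begin{equation}\label{dual}
X*X':=E_0^{-1}\cdot X\cdot X'=\sum_{\al>0}\frac{(\al,X)(\al,X')}{(\al,v)}\,\al^\vee.
\end{equation}
The normalization is fixed by the identity $\sum_{\al>0}(\al,X)\al^\vee=hX$.

If $f$ is a flat function of $\eta_0$ or of $g_0+\lm\eta_0$, the off-diagonal components of $\nabla\dd f=0$ say that $\phi_i=\p_if/H_i$ satisfies
\begin{equation}\label{DE}
\p_j\phi_i=\gamma_{ij}\phi_j,\qquad i\ne j.
\end{equation}
For any two solutions $\phi,\phi'$ of \eqref{DE}, the form $\sum\phi_i\phi_i'\dd u_i$ is closed.

Define $v(\lm)$ by $I_s(v(\lm))=I_s(v)+\lm\delta_{s\ell}$ and $v(0)=v$. This is the flow of $e_0$, so the functions $(a,v(\lm))$, $a\in V$, are flat for $g_0+\lm\eta_0$. The corresponding solutions $\phi^a(\lm)$ of \eqref{DE} satisfy
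\begin{equation}\label{gram}
\sum_i(u_i+\lm)\phi_i^a(\lm)\phi_i^b(\lm)=(a,b).
\end{equation}
Put $\psi=\phi^\vp(0)$. The $\psi_i$ have degree $-\frac12$, and the constant vector field $\vp$ equals $\sum u_iH_i^{-1}\psi_i\p_i$. We shall use the closed forms
\[\Omega^a(\lm)=\sum_i\psi_i\phi^a_i(\lm)\,\dd u_i,\qquad \Omega^a(\lm)(E_0)=\p_\vp(a,v(\lm)),\]
which are instances of the phase forms of Givental and Milanov \cite{GM}.

\subsection{Proof of Theorem \ref{alg}}\mbox{}

\smallskip\noindent\textbf{Step 1: the generalized Frobenius manifold.}
By \eqref{dual} and \eqref{xi},
\[\Omega^a(0)(X)=(a,\vp*X)=\dd(a,\xi(v))(X).\]
The roots with $(\al,\vp)>0$ span $V$, so the operator $X\mapsto\vp*X$ is positive definite when $v$ lies in the Weyl chamber. Hence $\xi(v)$ is generically a local isomorphism, and no $\psi_i$ vanishes identically. The exponentials $\ee^{(\mu,\xi(v))}$, $\mu\in P$, are rational in $v$. So $z(v)=\varphi_0(\xi(v))$ is a generically \'etale rational map. Define
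\[\eta=-\sum\psi_i^{-2}\p_i^2,\qquad g=-\sum u_i\psi_i^{-2}\p_i^2.\]
The metric inverse to $\eta$ is $-\eta_0^{-1}(B\cdot X,B\cdot X')$ with $B=\operatorname{grad}_{\eta_0}(\vp,v)$, so both tensors are rational in $v$.

The closed forms $\sum_i\psi_iH_i^{-1}\p_iI_s\,\dd u_i$ have a constant non-degenerate Gram matrix with respect to $\eta$. They have degrees $(k_s-1)/h$, and their values on $E_0$ are $\p_\vp I_s$. Thus $\eta$ is flat, with flat coordinates $\p_\vp I_s$ of these degrees.

By \eqref{DE}, $\eta$ has the symmetric rotation coefficients $\gamma_{ij}$. So $\eta$ and the product $\p_i\cdot\p_j=\delta_{ij}\p_i$ form a generalized Frobenius manifold (\cite{SS}, or \cite[Sect.\,2.6]{II}). Its unit is $e_0$, its Euler vector field is $E_0$, and its intersection form is $g$. The charge is $1$ because $\deg\psi_i=-\frac12$.

Since $E_0\xi=\vp$, the field $E_0$ corresponds to $E$. For $m_r>0$ we have $z^r=\ee^{(\omega_r,\xi)}$ at $\lm=0$ by \cite{I}. Therefore
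\[\sum_i\psi_i^2\dd u_i=\dd(\vp,\xi)=\kappa^{-1}\sum_r m_r\,\dd\log z^r,\]
and $e_0$ is given by \eqref{unit}.

\smallskip\noindent\textbf{Step 2: the generators.}
The form $\Omega^a(\lm)$ is invariant under $E_0+\lm\p_\lm$. Cartan's formula gives $\lm\p_\lm\Omega^a(\lm)=-\dd\,\p_\vp(a,v(\lm))$. Hence the function
\[\xi(v,\lm)=\xi(v)+\int_0^\lm\frac{\vp-\p_\vp v(t)}{t}\,\dd t,\]
which is holomorphic at $\lm=0$, satisfies
\[\dd_v(a,\xi(v,\lm))=\Omega^a(\lm),\qquad (E_0+\lm\p_\lm)\,\xi(v,\lm)=\vp.\]
Substitute $\xi(v,\lm)$ into \eqref{y}. The resulting functions $y^j(v,\lm)$ are quasi-homogeneous of degrees $\theta_j$, and $y^j(v,0)=z^j(v)$. Near a generic point of $\{\lm=0\}$ we can solve for $v$ in terms of $(y,\lm)$. This expresses the $z^j(v)$ as quasi-homogeneous holomorphic functions $z^j(y,\lm)$ with $z^j|_{\lm=0}=y^j$.

By \eqref{gram}, $(g+\lm\eta)(\Omega^a(\lm),\Omega^b(\lm))=-(a,b)$. This says that $g_\lm=g+\lm\eta$, so (P1) and (P2) hold. In the coordinates $u_i$, the nonzero contravariant Christoffel symbols of $g_\lm$ are
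\[\Gamma^{ii}_k=\tfrac12\p_kg_\lm^{ii},\qquad \Gamma^{ij}_j=-\Gamma^{ji}_j=-g_\lm^{ii}\,\p_i\log\psi_j\quad(i\ne j).\]
They are linear in $\lm$, which gives (P3).

\smallskip\noindent\textbf{Step 3: algebraicity.}
Fix a generic $v$ and put $\chi(\lm)=\xi(v,\lm)-\vp\log\lm$. Then $\chi'(\lm)=-\lm^{-1}\p_\vp v(\lm)$ is algebraic in $\lm$. Around $\lm=0$ the function $\chi$ is translated by $-2\pi i\vp$. Its other finite branch points are the $\ell$ points $-u_i$, where $v(\lm)$ has a square root singularity and $\chi$ has a finite limit. The monodromy of $\chi$ around $-u_i$ is therefore an affine reflection whose linear part $r_i$ lies in $W$.

As $\lm\to\infty$, the vector $\lm^{-1/h}v(\lm)$ tends to a point at which $I_1=\dots=I_{\ell-1}=0$ and $I_\ell=1$. Such a point is a regular eigenvector of a Coxeter element \cite{Sp}. This has two consequences. First, inverting the Jacobian matrix of the $I_s$ gives $\p_\vp v(\lm)=O(\lm^{-1/h})$. Second, the product of the $r_i$ in a suitable order is a Coxeter element, and so it fixes no nonzero vector.

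The roots of the $r_i$ are thus linearly independent, and the $\ell$ affine reflections have a common fixed point. With this point as origin, the monodromy group of $\chi$ lies in $W\ltimes2\pi iP^\vee$. For $\mu\in P$, the function $\ee^{(\mu,\xi(v,\lm))}=\lm^{(\mu,\vp)}\ee^{(\mu,\chi)}$ then has finitely many branches and at most power growth. So it is algebraic in $\lm$.

The Taylor coefficients of this function at $\lm=0$ are rational in $v$ and regular off the mirrors. For each $n$, the regular $v$ for which the series satisfies a nontrivial polynomial equation of bidegree at most $(n,n)$ form a Zariski closed set, defined by the minors of an infinite matrix. These countably many sets cover a nonempty open set, so one of them contains all regular $v$. The series is therefore algebraic over $\C(v,\lm)$. Hence the $y^j(v,\lm)$ are algebraic, and so are the $z^j(y,\lm)$.\qed

\section{Conclusions}

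The construction of \cite{I} applies exactly to the pairs in Theorem \ref{main}, and the linearity of $g_\lm$ is the only hypothesis that needs to be checked. The expectation of \cite{II} holds for one weight of $G_2$ and one weight of $F_4$, up to scale, and fails for all weights of $E_6$, $E_7$ and $E_8$. This negative result concerns polynomial pencil generators. By Theorem \ref{alg}, every root system and every nonzero dominant weight gives a generalized Frobenius manifold on a generically finite cover of the orbit space. We have not classified the algebraic pencil generators.

\end{document}
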